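\documentclass[reqno, 12pt]{article}

\usepackage[centertags]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}

\title{Construction of Polytopes whose Ehrhart Polynomials Have Prescribed Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Liu, Tao, and Xin recently showed that the coefficients of $t,\ldots,t^{d-2}$ in the Ehrhart polynomial of a $d$-dimensional integral polytope can have any pattern of positive and negative signs.
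In this paper, we determine the possible values of these coefficients.
We first prove that they obey no condition except that the polynomial be integer-valued with constant term $1$, and that every admissible choice is realized by a smooth polytope with the integer decomposition property.
In particular, every integer vector occurs, and so does every sign pattern with zeros allowed.
We then prescribe the whole polynomial. Every integer-valued polynomial with constant term $1$ whose two highest coefficients satisfy two inequalities is an Ehrhart polynomial, and these inequalities are necessary up to a factor depending only on $d$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Basic concepts}

Let $\cP\subset\R^d$ be a $d$-dimensional \emph{integral polytope}, that is, a full-dimensional convex polytope with vertices in $\Z^d$.
By a theorem of Ehrhart \cite{Ehrhart}, the function $i(\cP,t)=|t\cP\cap\Z^d|$ of the positive integer $t$ is a polynomial of degree $d$, the \emph{Ehrhart polynomial} of $\cP$.
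We write $c_k(f)$ for the coefficient of $t^k$ in a polynomial $f$, and we abbreviate $c_k(i(\cP,t))$ to $c_k(\cP)$.
The numbers $c_1(\cP),\ldots,c_{d-2}(\cP)$ are the \emph{middle Ehrhart coefficients}.

We use the following classical facts; see \cite[Chapters 3--5]{BeckRobins}.
We have $c_0(\cP)=1$, the coefficient $c_d(\cP)$ is the volume of $\cP$, and $2c_{d-1}(\cP)$ is the sum of the relative volumes of the facets.
By \emph{Ehrhart--Macdonald reciprocity}, the interior of $t\cP$ contains $(-1)^di(\cP,-t)$ integer points.
Finally, Stanley \cite{Stanley} proved that
\begin{equation}\label{eq-hstar}
i(\cP,t)=\sum_{j=0}^d h_j^*\binom{t+d-j}{d},\qquad\text{with } h_0^*=1 \text{ and } h_j^*\in\Z_{\geq0}.
\end{equation}
The sum of the $h_j^*$ is the \emph{normalized volume} $d!\,c_d(\cP)$.

The \emph{length} of an edge is the number of its integer points minus one.
The polytope $\cP$ is \emph{smooth} if at each vertex the primitive edge directions form a basis of $\Z^d$.
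It has the \emph{integer decomposition property} (IDP) if, for all $t\geq1$, each integer point of $t\cP$ is a sum of $t$ integer points of $\cP$.

The Ehrhart polynomials have been classified only for $d\leq 2$; see Scott \cite{Scott} and the survey \cite{FerroniHigashitani}.
In higher dimensions the middle coefficients may be negative \cite{FuLiu}, and Hibi, Higashitani, Tsuchiya, and Yoshida \cite{HHTY} asked which signs they can have.
After partial answers in \cite{HHTY,LTX1}, this \emph{sign pattern problem} was settled by Liu, Tao, and Xin.

\begin{thm}[{\cite[Theorem 1.7]{LTX2}}]\label{thm-LTX}
Let $d\geq3$. Every vector in $\{+1,-1\}^{d-2}$ is the vector of signs of the middle Ehrhart coefficients of a $d$-dimensional integral polytope.
\end{thm}

Their polytopes are built from Cartesian products of dilated polytopes, notably Reeve tetrahedra and a new family of Eulerian simplices.
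Each sign is read off from a dominant term, so the argument does not prescribe the value of a coefficient or make it vanish.
The polytopes are also not smooth in general.

For smooth polytopes, Castillo, Liu, Nill, and Paffenholz \cite[Theorem 1.2]{CLNP} answered a question of Bruns \cite{Bruns} by making all the middle coefficients negative.
More recently, Liu, Tang, Tao, and Zhang \cite{LTTZ} found the least number of facets of a smooth polytope with a negative coefficient, and Lim and Bayad \cite{LimBayad} studied the signs arising from higher-dimensional Reeve simplices.
To our knowledge, neither arbitrary signs for smooth polytopes nor arbitrary values for general polytopes have been obtained before.
We consider the following problem.

\begin{prob}\label{prob-main}
Which vectors occur as $(c_1(\cP),\ldots,c_{d-2}(\cP))$? Which occur for smooth $\cP$? To what extent can $c_{d-1}(\cP)$ and $c_d(\cP)$ be prescribed as well?
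\end{prob}

\subsection{Main results}

There is an obvious arithmetic restriction.

\begin{dfn}
Let $\cI_d$ be the set of polynomials $f$ of degree at most $d$ with $f(\Z)\subseteq\Z$ and $f(0)=1$.
Equivalently, $f=1+\sum_{j=1}^d a_j\binom tj$ with $a_j\in\Z$.
Let $\Lambda_d$ be the lattice $\{f-1: f\in\cI_d\}$.
\end{dfn}

The Ehrhart polynomial of every $d$-dimensional integral polytope belongs to $\cI_d$.
Our first result says that nothing else restricts the middle coefficients, even for smooth polytopes.
This answers the first two questions of Problem \ref{prob-main}.

\begin{thm}\label{thm-smooth}
Let $d\geq3$ and $f\in\cI_d$. There is a $d$-dimensional smooth integral polytope $\cP$ with the IDP such that
$$c_k(\cP)=c_k(f)\qquad\text{for}\quad 1\leq k\leq d-2.$$
\end{thm}

Taking $f\in\Z[t]$, we obtain a common strengthening of Theorem \ref{thm-LTX} and \cite[Theorem 1.2]{CLNP}.

\begin{cor}\label{cor-signs}
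Every vector in $\Z^{d-2}$ is the vector of middle Ehrhart coefficients of a $d$-dimensional smooth polytope with the IDP.
In particular, such polytopes realize all $3^{d-2}$ sign patterns in $\{+1,0,-1\}^{d-2}$.
\end{cor}

Our second result concerns the whole polynomial. For $f\in\cI_d$ with coefficients $c_k=c_k(f)$, put
$$\rho(f)=\min\left\{\frac{c_d}{1+|c_1|+|c_2|+\cdots+|c_{d-1}|},\ \ \frac{c_{d-1}}{1+|c_{d-3}|+|c_{d-5}|+\cdots}\right\},$$
where only positive indices appear in the second denominator.

\begin{thm}\label{thm-cone}
For every $d\geq3$ there are constants $C_d>\varepsilon_d>0$ with the following properties.
\begin{enumerate}
\item[(i)] The Ehrhart polynomial $f$ of any $d$-dimensional integral polytope satisfies $\rho(f)\geq\varepsilon_d$.
\item[(ii)] Every $f\in\cI_d$ with $\rho(f)\geq C_d$ is the Ehrhart polynomial of a $d$-dimensional integral polytope.
\end{enumerate}
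\end{thm}

Part (i) follows easily from \eqref{eq-hstar}, and bounds of this kind go back to Betke and McMullen \cite{BetkeMcMullen}.
The new assertion is (ii). Together they describe the Ehrhart polynomials in each dimension up to the value of one constant.

\begin{cor}\label{cor-count}
Let $d\geq3$.
\begin{enumerate}
\item[(i)] For each $f\in\cI_d$ there is a number $B_0$ such that $f(t)+At^d+Bt^{d-1}$ is the Ehrhart polynomial of a $d$-dimensional integral polytope for all integers $B\geq B_0$ and $A\geq 2C_dB$.
\item[(ii)] The number of distinct Ehrhart polynomials of $d$-dimensional integral polytopes of normalized volume at most $V$ is $\Theta(V^d)$ as $V\to\infty$.
\end{enumerate}
\end{cor}

Thus a positive proportion of the vectors $(h_1^*,\ldots,h_d^*)\in\Z_{\geq0}^d$ come from polytopes.
The proofs of the two theorems are independent of each other and of Theorem \ref{thm-LTX}.

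The paper is organized as follows.
In Section \ref{sec-smooth}, we prove Theorem \ref{thm-smooth} by cutting vertices off a prism, using induction on the dimension.
Section \ref{sec-roofs} introduces polytopes lying under the graph of a concave function, whose Ehrhart polynomials depend linearly on that function.
In Section \ref{sec-family}, we construct a family $\cQ_n(M)$ of suitable bases for such polytopes.
Section \ref{sec-cone} contains the proofs of Theorem \ref{thm-cone} and Corollary \ref{cor-count}.
We close with some remarks in Section \ref{sec-remarks}.

\section{Prescribing the middle coefficients}\label{sec-smooth}

\subsection{Preliminaries}

For a positive integer $K$, we write $f\equiv g\pmod K$ if $f-g\in K\Z[t]$.
An integer-valued polynomial $h$ of degree at most $d$ satisfies $d!\,h\in\Z[t]$. Hence, for integers $a$ and $b$,
\begin{equation}\label{eq-congruence}
a\equiv b \pmod{d!K}\quad\Longrightarrow\quad ah(t)\equiv bh(t)\ \text{ and }\ h(at)\equiv h(bt)\pmod K.
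\end{equation}
We put
$$p_d(t)=\binom{t+d-1}{d}=\frac{t(t+1)\cdots(t+d-1)}{d!}=\sum_{k=1}^d\sigma_kt^k.$$
All the $\sigma_k$ are positive, $\sigma_1=1/d$, and $\sigma_d=1/d!$.

Let $\cP$ be a smooth polytope of dimension $d\geq2$, and let $v$ be a vertex with primitive edge directions $u_1,\ldots,u_d$.
Suppose that the positive integer $b$ is less than the length of each edge at $v$.
Replacing $v$ by the points $v+bu_1,\ldots,v+bu_d$ is called \emph{chiseling $v$ at distance $b$} \cite{Bruns}.

\begin{lem}[{\cite[Section 2.2]{CLNP}}]\label{lem-chisel}
The chiseled polytope is smooth, and its Ehrhart polynomial is $i(\cP,t)-p_d(bt)$.
\end{lem}

Chiseling shortens each edge at $v$ by $b$ and leaves the other edges unchanged.
The new edges are those of the simplex $\mathrm{conv}\{v+bu_1,\ldots,v+bu_d\}$, and they have length $b$.
We will chisel many times along the same edge of a prism.

\begin{lem}\label{lem-tower}
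Let $\cQ$ be a smooth polytope of dimension $d-1\geq2$, and let $K,R,M$ be positive integers.
For each vertex $v$ of $\cQ$, let $\cB_v$ be a possibly empty set of integers in $[K,R]$ that differ pairwise by at least $K$.
Suppose that all edges of $\cQ$ have length at least $2R+K$, and that $M\geq K+\sum_{b\in\cB_v}b$ for all $v$.
Then there is a $d$-dimensional smooth polytope $\cP$, with at least as many vertices as $\cQ$ and all edges of length at least $K$, such that
$$i(\cP,t)=(Mt+1)\,i(\cQ,t)-\sum_v\sum_{b\in\cB_v}p_d(bt).$$
\end{lem}
\begin{proof}
The prism $\cQ\times[0,M]$ is smooth and has Ehrhart polynomial $(Mt+1)i(\cQ,t)$.
Treat the vertices $v$ one at a time, and write $\cB_v=\{b_1>b_2>\cdots\}$.
Chisel the upper endpoint of the vertical edge over $v$ at distance $b_1$, then the new upper endpoint at distance $b_2$, and so on.

The first step is allowed because $M>b_1$ and the horizontal edges at $(v,M)$ still have length at least $R+K>b_1$.
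After $s\geq 1$ steps, the upper endpoint lies on $d-1$ edges of length $b_s$ and on a vertical edge of length $M-b_1-\cdots-b_s$.
Both lengths exceed $b_{s+1}$, so the next step is allowed.

At the end, every edge inherited from the prism has length at least $K$, and every new edge has length $b_s$ or $b_s-b_{s+1}$ for some $v$ and $s$.
The formula follows from Lemma \ref{lem-chisel}.
\end{proof}

\begin{exa}
Take $\cQ=[0,49]^2$, $M=302$, and $\cB_v=\{1,2,\ldots,24\}$ for all four vertices. We obtain a smooth $3$-dimensional polytope with
$$i(\cP,t)=(302t+1)(49t+1)^2-4\sum_{b=1}^{24}\binom{bt+2}{3}=665102\,t^3+22197\,t^2+1.$$
\end{exa}

\subsection{Power sums with bounded multiplicities}

In Lemma \ref{lem-tower}, the coefficient of $t^k$ depends on the chiseling distances through the sum of their $k$-th powers.
We therefore have to solve a system of the type appearing in the Hilbert--Kamke problem.
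Since only the multiplicities are bounded, and not the number of summands, rounding a real solution is enough.

\begin{lem}\label{lem-moments}
For each $r\geq1$ there are $\epsilon>0$ and $J_0$ with the following property.
Let $\lambda\geq2^{r+1}$ and $J\geq J_0$ be integers, and let $S_1,\ldots,S_r\in r!\,\Z$ satisfy
$$\left|\frac{S_k}{\lambda J^{k+1}}-\frac1{k+1}\right|<\epsilon\qquad\text{for}\quad 1\leq k\leq r.$$
Then there are integers $\nu_1,\ldots,\nu_J\in[0,2\lambda]$ such that $\sum_{j=1}^J\nu_jj^k=S_k$ for $1\leq k\leq r$.
\end{lem}
\begin{proof}
Consider the linear system
$$\frac1J\sum_{j=1}^J\left(\frac jJ\right)^k\theta\left(\frac jJ\right)=\frac{S_k}{\lambda J^{k+1}}\qquad(1\leq k\leq r)$$
for the coefficients of a real polynomial $\theta$ of degree less than $r$.
As $J\to\infty$, its matrix tends to the Gram matrix of $1,x,\ldots,x^{r-1}$ for the measure $x\,dx$ on $[0,1]$, which is invertible.
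The limiting system with right-hand sides $1/(k+1)$ has the solution $\theta=1$.
Hence, for suitable $\epsilon$ and $J_0>r$, there is a solution with $|\theta-1|\leq1/2$ on $[0,1]$.
The real numbers $x_j=\lambda\theta(j/J)$ then satisfy
$$\frac\lambda2\leq x_j\leq\frac{3\lambda}2\quad(1\leq j\leq J),\qquad\sum_{j=1}^Jx_jj^k=S_k\quad(1\leq k\leq r).$$

Put $x_0=-(x_1+\cdots+x_J)$ and $X(z)=\sum_{j=0}^Jx_jz^j$.
The coefficient of $(z-1)^k$ in $X(z)$ is $\sum_jx_j\binom jk$.
It vanishes for $k=0$.
For $1\leq k\leq r$ it is an integer combination of $S_1/k!,\ldots,S_k/k!$, hence an integer. Thus
$$X(z)=Y(z)+(z-1)^{r+1}U(z),\qquad Y\in\Z[z],\quad\deg Y\leq r,\quad U\in\R[z].$$
Round each coefficient of $U$ to a nearest integer, call the result $\widetilde U$, and define integers $\nu_j$ by
$$\sum_{j=0}^J\nu_jz^j=Y(z)+(z-1)^{r+1}\widetilde U(z).$$
The coefficients of $(z-1)^{r+1}$ have absolute values summing to $2^{r+1}$, so $|\nu_j-x_j|\leq2^r\leq\lambda/2$.
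This gives $0\leq\nu_j\leq2\lambda$ for $j\geq1$.
Moreover, $\sum_j\nu_j\binom jk=\sum_jx_j\binom jk$ for $k\leq r$, so the power sums of orders $1,\ldots,r$ are unchanged.
The index $j=0$ does not contribute to them.
\end{proof}

\subsection{Proof of the first main result}

We prove a stronger statement, which is suited to induction.

\begin{thm}\label{thm-induction}
Let $d\geq2$, $f\in\cI_d$, and $K\geq1$. There is a $d$-dimensional smooth polytope $\cP$ such that
\begin{enumerate}
\item[(a)] $c_k(\cP)=c_k(f)$ for $1\leq k\leq d-2$;
\item[(b)] $i(\cP,t)\equiv f(t)\pmod K$;
\item[(c)] $\cP$ has at least $K$ vertices, and all its edges have length at least $K$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $d=2$, so that (a) is vacuous. By \eqref{eq-congruence} there are integers $0\leq u,u'<2K$ with
$$f\equiv1-u\binom{t+1}2-u'\binom t2\pmod K.$$
Repeated dilation and chiseling gives a smooth polygon with at least $4K$ vertices.
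Dilate it by $8K$, so that its Ehrhart polynomial becomes congruent to $1$.
Then chisel $u$ of its vertices at distance $2K+1$ and $u'$ others at distance $2K-1$.
Condition (c) is clear. Condition (b) holds because $p_2((2K\pm1)t)\equiv p_2(\pm t)=(t^2\pm t)/2\pmod K$.

Now let $d\geq3$, and assume the theorem in dimension $d-1$.

\medskip\noindent\textbf{Step 1: The constants.}
Let $r=d-2$, and take $\epsilon$ and $J_0$ from Lemma \ref{lem-moments}. Put $\lambda=2^dd$ and $L=d!K$.
Choose a positive multiple $H$ of $L$ such that
\begin{equation}\label{eq-H}
\frac{H}{\sigma_kL^k}\in r!\,\Z\qquad\text{for}\quad1\leq k\leq r,
\end{equation}
and put $G=d!H$. Choose a positive multiple $\beta$ of $G$ so large that
\begin{equation}\label{eq-beta}
\frac{H}{2d\sigma_k(L\beta)^{k-1}}<\epsilon\qquad\text{for}\quad2\leq k\leq r.
\end{equation}
The polynomial $f_1=f-d!\,c_d(f)\,p_d$ lies in $\cI_{d-1}$. By \eqref{eq-congruence}, there is an integer $0\leq m<G$ with
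\begin{equation}\label{eq-f1}
f\equiv f_1-mp_d\pmod H.
\end{equation}

\medskip\noindent\textbf{Step 2: The base of the prism.}
By adding multiples of $H$ to the coefficients of $t,\ldots,t^{d-3}$ in $f_1$, we find $q\in\cI_{d-1}$ with $q\equiv f_1\pmod H$ and
$$\left|c_{k-1}(q)-\frac{2d\sigma_k(L\beta)^{k-1}}{k+1}\right|\leq H\qquad\text{for}\quad2\leq k\leq r.$$
Let $K_1$ be a multiple of $H$ with $K_1\geq\max\{3L\beta,\,2\lambda+G\}$.
The induction hypothesis for $q$ and $K_1$ gives a smooth polytope $\cQ$ of dimension $d-1$.
It satisfies $i(\cQ,t)\equiv f_1\pmod H$ and
\begin{equation}\label{eq-base}
\left|\frac{c_{k-1}(\cQ)}{2d\sigma_k(L\beta)^{k-1}}-\frac1{k+1}\right|<\epsilon\qquad\text{for}\quad1\leq k\leq r.
\end{equation}
For $k\geq2$, this follows from (a) and \eqref{eq-beta}. For $k=1$, the left-hand side is zero, since $c_0(\cQ)=1$ and $\sigma_1=1/d$.

\medskip\noindent\textbf{Step 3: The power sums.}
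With all the above fixed, let $N\equiv1\pmod G$ be large. Put
$$J=\beta N,\qquad M=\frac{\lambda LJ^2}{2d}=2^{d-1}LJ^2,$$
$$T(t)=(Mt+1)\,i(\cQ,Nt)-m\,p_d((G+1)t)-f(t).$$
Then $T(0)=0$. Since $G$ divides $M$, Equations \eqref{eq-congruence} and \eqref{eq-f1} give $T\equiv0\pmod H$.
By \eqref{eq-H}, the numbers
$$S_k=\frac{c_k(T)}{\sigma_kL^k}\qquad(1\leq k\leq r)$$
lie in $r!\,\Z$. As $N\to\infty$ we have $c_k(T)=MN^{k-1}c_{k-1}(\cQ)+O(N^k)$, and therefore
$$\frac{S_k}{\lambda J^{k+1}}=\frac{c_{k-1}(\cQ)}{2d\sigma_k(L\beta)^{k-1}}+O\left(\frac1N\right).$$
By \eqref{eq-base}, Lemma \ref{lem-moments} applies when $N$ is large enough.
Fix such an $N$, and let $\nu_1,\ldots,\nu_J\in[0,2\lambda]$ be the resulting integers.

\medskip\noindent\textbf{Step 4: The polytope.}
The polytope $N\cQ$ has at least $2\lambda+m$ vertices. To $2\lambda$ of them, say $v_1,\ldots,v_{2\lambda}$, assign the sets
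$$\cB_{v_s}=\{Lj:1\leq j\leq J,\ \nu_j\geq s\}.$$
To $m$ further vertices assign $\{G+1\}$, and to the rest assign the empty set.
Put $R=LJ$. All assigned numbers lie in $[K,R]$, and distinct numbers in the same set differ by at least $L\geq K$.
The edges of $N\cQ$ have length at least $3L\beta N\geq2R+K$.
The sum of each set is at most $LJ^2\leq M-K$.
Hence Lemma \ref{lem-tower}, applied to $N\cQ$, gives a smooth polytope $\cP$ that satisfies (c) and
$$i(\cP,t)=f(t)+T(t)-\sum_{j=1}^J\nu_j\,p_d(Ljt).$$
For $1\leq k\leq r$, we get $c_k(\cP)-c_k(f)=c_k(T)-\sigma_kL^kS_k=0$, which is (a).
Finally, $T$ and all the $p_d(Ljt)$ lie in $K\Z[t]$, which gives (b).
\end{proof}

Gubeladze \cite{Gubeladze} proved that a $d$-dimensional integral polytope has the IDP if all its edges have length at least $4d(d+1)$.
Thus Theorem \ref{thm-smooth} follows from Theorem \ref{thm-induction} with $K=4d(d+1)$.

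\section{Roofs and domes}\label{sec-roofs}

We now prepare the proof of Theorem \ref{thm-cone}.
In this section, $\cQ\subset\R^n$ is an $n$-dimensional polytope with rational vertices.
A statement holds for \emph{sufficiently divisible} $t$ if it holds for all positive multiples of some positive integer.

\begin{dfn}
A \emph{roof} on $\cQ$ is a nonnegative function $g$ on $\cQ$ that is the minimum of finitely many affine functions with rational coefficients.
A \emph{dome} is a roof that vanishes on the boundary of $\cQ$.
A roof is \emph{integral} if $\cQ$ has a subdivision into integral polytopes on each of which the roof is affine with integer coefficients.
\end{dfn}

Sums and nonnegative rational multiples of roofs are roofs.
Nonzero domes exist: take the minimum of the affine functions that define the facets of $\cQ$.
For a roof $g$, put
$$\cP(g)=\{(x,y):x\in\cQ,\ 0\leq y\leq g(x)\},\qquad W_g(t)=\sum_{x\in t\cQ\cap\Z^n}t\,g(x/t).$$
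For affine $g$, the polytope $\cP(g)$ is a chimney in the sense of \cite{HPPS}. Iterated chimneys were recently used by Ferroni \cite{Ferroni} to construct counterexamples in Ehrhart theory.

If $g$ is nonzero and integral, then $\cP(g)$ is an integral polytope of dimension $n+1$. Counting its integer points along vertical lines gives
\begin{equation}\label{eq-roof}
i(\cP(g),t)=i(\cQ,t)+W_g(t).
\end{equation}
So in this case $W_g$ is a polynomial in $\Lambda_{n+1}$ with positive coefficient of $t^{n+1}$.

For an arbitrary roof $g$ and sufficiently divisible $N$, the function $g^{[N]}(x)=N^2g(x/N)$ is an integral roof on $N\cQ$, and
\begin{equation}\label{eq-scale}
W_{g^{[N]}}(t)=N\,W_g(Nt).
\end{equation}
Therefore $W_g(t)$ agrees, for sufficiently divisible $t$, with a unique polynomial $w_g(t)$.
We have $w_g(0)=0$ and $w_{g+h}=w_g+w_h$, and $c_{n+1}(w_g)>0$ if $g\neq0$.
Translating $\cQ$ and $g$ by a rational vector does not change $w_g$.

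Let $V_m$ denote the real span of the monomials $t^k$ with $1\leq k\leq m$ and $k\equiv m\pmod2$.

\begin{lem}\label{lem-parity}
If $g$ is a dome, then $w_g\in V_{n+1}$.
\end{lem}
\begin{proof}
By \eqref{eq-scale}, we may assume that $g$ is integral and nonzero. Being concave, $g$ is then positive in the interior of $\cQ$.
Above each interior integer point $x$ of $t\cQ$ there are $tg(x/t)-1$ interior integer points of $t\cP(g)$, and there are no others.
Reciprocity for $\cP(g)$ and $\cQ$, together with \eqref{eq-roof}, gives
$$(-1)^{n+1}\bigl(i(\cQ,-t)+w_g(-t)\bigr)=w_g(t)-(-1)^ni(\cQ,-t).$$
Hence $w_g(-t)=(-1)^{n+1}w_g(t)$.
\end{proof}

\begin{dfn}
The polytope $\cQ$ is \emph{flexible} if, for every nonzero real linear combination $\ell$ of the functionals $c_{n-1},c_{n-3},\ldots$ with positive indices, some dome $g$ on $\cQ$ satisfies $\ell(w_g)<0$.
\end{dfn}

\begin{lem}\label{lem-flexible}
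If $\cQ$ is flexible, then there is $a>0$ such that every $w\in V_{n+1}$ with
$$c_{n+1}(w)\geq a\sum_{k\leq n-1}|c_k(w)|$$
is a nonnegative real combination of polynomials $w_g$ of domes on $\cQ$.
\end{lem}
\begin{proof}
Let $\mathcal K\subseteq V_{n+1}$ be the convex cone generated by these polynomials.
Delete the term $t^{n+1}$ to project $\mathcal K$ to $V_{n-1}$.
The image is a convex cone that lies in no closed half-space through the origin, so it is all of $V_{n-1}$.

Take a nonzero dome, with polynomial $bt^{n+1}+u$, where $b>0$ and $u\in V_{n-1}$.
The cone $\mathcal K$ also contains $b't^{n+1}-u$ for some $b'\geq0$. Adding the two shows that $t^{n+1}\in\mathcal K$.
Hence, for large $a$, the cone $\mathcal K$ contains $at^{n+1}\pm t^k$ for every monomial $t^k\in V_{n-1}$, and the lemma follows.
\end{proof}

In particular, a flexible polytope carries a combination of domes with polynomial $t^{n+1}$.
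The Eulerian simplices of \cite[Theorem 1.6]{LTX2} are an earlier instance of a family in which only the leading Ehrhart coefficient moves.

\section{Polytope family: $\cQ_n(M)$}\label{sec-family}

\subsection{A criterion for flexibility}

We first show that flexibility depends on a single coefficient.
Write $\|x\|=\sum_i|x_i|$ and $u_+=\max\{u,0\}$.
For integers $j,l\geq1$ and $s\geq0$, let
$$E_{j,l}(s)=\sum_{x\in\Z^j}(s-\|x\|)_+^{\,l},\qquad F_l(s)=\sum_{a=0}^{s-1}a^l.$$
Grouping the points $x$ by their norm gives
\begin{equation}\label{eq-E}
E_{1,l}(s)=s^l+2F_l(s),\qquad E_{2,l}(s)=s^l+4sF_l(s)-4F_{l+1}(s).
\end{equation}
These are polynomials in $s$. Indeed, by Faulhaber's formula, $F_l$ is the polynomial with $c_0(F_l)=0$ and
$$c_k(F_l)=\frac1{l+1}\binom{l+1}{k}B_{l+1-k}\qquad(1\leq k\leq l+1),$$
where $B_i$ is the $i$-th Bernoulli number.
Bernoulli numbers have served as a source of negative Ehrhart coefficients before, for example in \cite{LiuTsuchiya,LTTZ}.

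\begin{lem}\label{lem-Bernoulli}
Let $1\leq k\leq n-3$ and $k\equiv n-1\pmod2$. Then $c_k(E_{1,n})$ and $c_k(E_{2,n-1})$ are nonzero and have opposite signs.
\end{lem}
\begin{proof}
Since $n+1-k$ is even, $B_{n+1-k}\neq0$, and so $c_k(F_n)\neq0$.
We have $c_{k-1}(F_{n-1})=\theta\,c_k(F_n)$, where $\theta=k/n$ if $k\geq2$ and $\theta=0$ if $k=1$.
By \eqref{eq-E},
\[
c_k(E_{1,n})=2c_k(F_n),\qquad c_k(E_{2,n-1})=-4(1-\theta)\,c_k(F_n).\qedhere
\]
\end{proof}

\begin{prop}\label{prop-criterion}
Let $n\geq2$. If $c_{n-1}(w_g)$ takes both positive and negative values as $g$ ranges over the domes on $\cQ$, then $\cQ$ is flexible.
\end{prop}
\begin{proof}
Let $\ell=\ell_{n-1}c_{n-1}+\ell_{n-3}c_{n-3}+\cdots$ be nonzero, and let $k\geq 1$ be the least index with $\ell_k\neq0$.
If $k=n-1$, the hypothesis gives the required dome. So suppose that $k\leq n-3$.

After a rational translation, the origin is an interior point of $\cQ$.
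Choose an integer $D\geq\max_{x\in\cQ}\|x\|$ and a dome $g_1$ with $g_1(0)>D$.
Choose a rational $\eta>0$ such that the ball $\|x\|\leq\eta$ lies in $\cQ$ and $g_1\geq D$ on it.
The dome $g_0=\min\{g_1,\,D-\|x\|\}$ equals $D-\|x\|$ on this ball.

Let $j\in\{1,2\}$, and write $x=(x',x'')\in\R^j\times\R^{n-j}$. For a positive integer $m$, define
$$g=\min\left\{g_0,\ D-\frac\eta m-\left(1-\frac1m\right)\|x''\|\right\}.$$
The second function is concave, and it is nonnegative on $\cQ$ because $\eta\leq D$ and $\|x''\|\leq D$. So $g$ is a dome.
We have
$$g_0-g=\left(\frac\eta m-\|x'\|-\frac{\|x''\|}m\right)_+,$$
since the right-hand side is supported in the ball $\|x\|\leq\eta$ and $g_0\leq D-\|x\|$ everywhere.

The value $E_{n-j,1}(u)$ is the sum of the Ehrhart polynomial of the $(n-j)$-dimensional cross-polytope over the arguments $0,1,\ldots,u-1$.
Hence
$$E_{n-j,1}(u)=\sum_{l=1}^{n-j+1}\pi_lu^l\qquad\text{with}\quad\pi_{n-j+1}>0.$$
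Let $t$ be sufficiently divisible, so that $s=\eta t/m$ is an integer. Summing first over $x''$ gives
$$w_{g_0}(t)-w_g(t)=\sum_{\substack{x'\in\Z^j\\ \|x'\|\leq s}}\frac1mE_{n-j,1}\bigl(m(s-\|x'\|)\bigr)=\sum_{l=1}^{n-j+1}\pi_l\,m^{l-1}E_{j,l}\left(\frac{\eta t}m\right).$$
The $l$-th summand contributes a constant times $m^{l-1-i}$ to the coefficient of $t^i$. Since $k$ is the least index occurring in $\ell$, we obtain, as $m\to\infty$,
$$\ell(w_g)=\ell(w_{g_0})-\ell_k\,\pi_{n-j+1}\,\eta^k\,c_k(E_{j,n-j+1})\,m^{n-j-k}+O(m^{n-j-k-1}).$$
Here $n-j-k\geq1$. By Lemma \ref{lem-Bernoulli}, we can choose $j$ so that $\ell_kc_k(E_{j,n-j+1})>0$. Then $\ell(w_g)<0$ for large $m$.
\end{proof}

\subsection{Flexibility of $\cQ_n(M)$}

\begin{dfn}
Let $\Diamond=\{x\in\R^2:|x_1|+|x_2|\leq1\}$. For integers $n\geq2$ and $M\geq2$, define
$$\cQ_n(M)=\Diamond\times[0,M]^{n-2}.$$
\end{dfn}

\begin{prop}\label{prop-family}
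For each $n\geq2$, the polytope $\cQ_n(M)$ is flexible when $M$ is large enough.
\end{prop}
\begin{proof}
Consider the following two domes on $\Diamond$:
$$g_+=1-|x_1|-|x_2|,\qquad g_-=\min\{3g_+,\ 1-|x_1|\}.$$
Fix an integer $x_1$ with $u=t-|x_1|\geq0$, and sum over $x_2$. For $g_+$ the sum is $u^2$. For $g_-$ it is
$$3u^2-\sum_{x_2\in\Z}(2u-3|x_2|)_+=\begin{cases}\frac53u^2&\text{if }3\mid u,\\[1mm] \frac53u^2-\frac23&\text{if }3\nmid u.\end{cases}$$
When $3\mid t$, exactly $4t/3$ values of $x_1$ have $3\nmid u$. Summing over $x_1$ gives
$$w_{g_+}(t)=\frac23t^3+\frac13t,\qquad w_{g_-}(t)=\frac{10}9t^3-\frac13t.$$

Now define domes on $\cQ_n(M)$ by
$$G_\pm(x,y)=\min\{g_\pm(x),\ y_1,\ldots,y_{n-2},\ M-y_1,\ldots,M-y_{n-2}\}.$$
At integer points $x$ of $t\Diamond$, the values $tg_\pm(x/t)$ are integers in $[0,t]$. Let $N_\pm(s,t)$ be the number of such points where the value is at least $s$. Then
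$$W_{G_\pm}(t)=\sum_{s=1}^tN_\pm(s,t)\,(Mt-2s+1)^{n-2}.$$
This is a polynomial in $M$ of degree at most $n-2$, in which $M^{n-2}$ has coefficient $t^{n-2}W_{g_\pm}(t)$.
Interpolation at $M=2,\ldots,n$ shows that each of its coefficients agrees with a polynomial in $t$ for sufficiently divisible $t$.
Therefore
$$c_{n-1}(w_{G_\pm})=\pm\frac13M^{n-2}+o(M^{n-2})\qquad(M\to\infty),$$
and Proposition \ref{prop-criterion} completes the proof.
\end{proof}

\section{A cone of Ehrhart polynomials}\label{sec-cone}

Throughout this section, $d\geq3$ and $n=d-1$.
By Proposition \ref{prop-family}, we can fix $M$ such that $\cQ=\cQ_n(M)$ is flexible and, if $d\geq4$, so is $\cQ_{n-1}(M)$.
For $a>0$, let $\cD_a$ be the polyhedral cone of real polynomials $w=c_1t+\cdots+c_dt^d$ with
$$c_d\geq a\,(|c_1|+\cdots+|c_{d-1}|),\qquad c_{d-1}\geq a\,(|c_{d-3}|+|c_{d-5}|+\cdots),$$
where an empty sum is zero.
We look for finitely many roofs whose polynomials generate a cone containing some $\cD_a$, and generate $\Lambda_d$ as a group.
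The two parities $V_d$ and $V_{d-1}$ are handled by the interior and by a facet of $\cQ$, respectively. This mirrors the decomposition of the $h^*$-polynomial into two symmetric parts \cite{BetkeMcMullen,Stapledon}.

\subsection{Generating the cone}

\begin{lem}\label{lem-cone}
There are $a>0$ and nonzero roofs $g_1,\ldots,g_s$ on $\cQ$ such that $\cD_a$ lies in the convex cone generated by $w_{g_1},\ldots,w_{g_s}$.
\end{lem}
\begin{proof}
Let $\mathcal K$ be the convex cone generated by the polynomials of all roofs on $\cQ$.
Let $a$ be large and $w\in\cD_a$, and write $w=w'+w''$ with $w'\in V_d$ and $w''\in V_{d-1}$.

Suppose first that $d\geq4$, so that $\cQ=\cQ_{n-1}(M)\times[0,M]$.
By Lemma \ref{lem-flexible}, $w''$ is a nonnegative combination of polynomials of domes on $\cQ_{n-1}(M)$.
Such a dome $g$, regarded as a function on $\cQ$ that ignores the last coordinate, is a roof with polynomial $(Mt+1)w_g$.
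Hence $\widetilde w=(Mt+1)w''$ lies in $\mathcal K$.
If $d=3$, then the constant roof $1$ on $\Diamond$ has polynomial $2t^3+2t^2+t$, and we put $\widetilde w=\frac12c_2(w)(2t^3+2t^2+t)\in\mathcal K$.

In both cases $w-\widetilde w\in V_d$.
The coefficients of $\widetilde w$ are bounded by $\sum_{k<d}|c_k(w)|$ times a constant independent of $a$ and $w$.
So, for large $a$, Lemma \ref{lem-flexible} for $\cQ$ gives $w-\widetilde w\in\mathcal K$.
This proves $\cD_a\subseteq\mathcal K$. Since $\cD_a$ is finitely generated, finitely many roofs suffice.
\end{proof}

\subsection{Generating the lattice}

\begin{lem}\label{lem-span}
For $e\geq0$, let $A_e$ be the additive group generated by the polynomials
$$(1+z+z^2)^j(1+z)^{m-2j},\qquad m\in\{e-1,e\},\quad0\leq2j\leq m.$$
Then $A_e$ consists of all polynomials in $\Z[z]$ of degree at most $e$.
\end{lem}
\begin{proof}
This is clear for $e=0,1$. For $e\geq2$, the group $A_e$ contains $(1+z)^2A_{e-2}$ and $(1+z+z^2)A_{e-2}$, and hence $zA_{e-2}$.
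By induction it contains $z,\ldots,z^{e-1}$.
From $(1+z)^{e-1}$ we then get $1$, and from $(1+z)^e$ we get $z^e$.
\end{proof}

\begin{prop}\label{prop-lattice}
There are $N\geq1$, $a'>0$, and finitely many nonzero roofs on $N\cQ$ such that
\begin{enumerate}
\item[(a)] every nonnegative integer combination of these roofs is integral;
\item[(b)] their polynomials generate a convex cone containing $\cD_{a'}$;
\item[(c)] their polynomials generate $\Lambda_d$ as a group.
\end{enumerate}
\end{prop}
\begin{proof}
Take $a$ and $g_1,\ldots,g_s$ from Lemma \ref{lem-cone}.
After an affine unimodular change of coordinates, $\cQ$ lies in the half-space $x_n\geq0$ and has a facet $F$ in the hyperplane $x_n=0$.

\medskip\noindent\textbf{Step 1: Model functions.}
The function $\tau(u,v)=\max\{u+v,\,v-2u,\,u-2v\}$ takes the value $1$ at $(1,0)$, $(0,1)$, and $(-1,-1)$, and it is linear on the three cones spanned by pairs of these vectors.
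We have
\begin{equation}\label{eq-series}
\sum_{(u,v)\in\Z^2}z^{\tau(u,v)}=\frac{1+z+z^2}{(1-z)^2},\qquad\sum_{u\in\Z}z^{|u|}=\frac{1+z}{1-z},\qquad\sum_{u\geq0}z^u=\frac1{1-z}.
\end{equation}
Consider the following convex functions $\gamma$ on cones $T$.
\begin{itemize}
\item Type I, for $0\leq2j\leq n$: here $T=\R^n$ and $\gamma(x)=\sum_{i=1}^j\tau(x_{2i-1},x_{2i})+\sum_{i=2j+1}^n|x_i|$.
\item Type II, for $0\leq2j\leq n-1$: here $T=\{x\in\R^n:x_n\geq0\}$, and $\gamma$ is given by the same formula with $x_n$ in place of $|x_n|$.
\end{itemize}
There are $d$ such pairs, which we denote by $(\gamma_i,T_i)$ for $1\leq i\leq d$.
Each maximal domain of linearity of $\gamma_i$ in $T_i$ is a cone spanned by a basis of $\Z^n$, and $\gamma_i=1$ on this basis.

\medskip\noindent\textbf{Step 2: Placing the models.}
We choose rational points $v_1,\ldots,v_d$, with $v_i$ in the interior of $\cQ$ if $\gamma_i$ has type I, and in the relative interior of $F$ if it has type II.
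We require that all the functions $g_l$, and all $\gamma_{i'}(x-v_{i'})$ with $i'\neq i$, be affine on a neighborhood of $v_i$ in $\cQ$.

A generic choice has this property.
Indeed, the domains of linearity of $g_l$ are separated by finitely many hyperplanes that meet the interior of $\cQ$, and none of these contains $F$.
The domains of linearity of $\gamma_{i'}$ are separated by the kernels of finitely many linear forms $\mu$.
For type II these forms do not involve $x_n$, so in either type $\mu(v_{i'})$ is nonconstant as $v_{i'}$ varies.
Hence each condition $\mu(v_i-v_{i'})\neq0$ excludes only a proper affine subspace of the space of tuples $(v_1,\ldots,v_d)$.

Let $\Sigma$ be the common refinement of the subdivisions of $\cQ$ into the maximal domains of linearity of the $g_l$ and the $\gamma_i(x-v_i)$.
Its vertices are rational. Near $v_i$, it coincides with the translate by $v_i$ of the subdivision of $T_i$ described in Step 1.

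\medskip\noindent\textbf{Step 3: The roofs.}
Let $D$ be an integer exceeding all values of the functions $\gamma_i(x-v_i)$ on $\cQ$.
Let $N$ be large and sufficiently divisible. On $N\cQ$, take the roofs
$$g_l^{[N]}\quad(1\leq l\leq s),\qquad h_i(x)=ND-\gamma_i(x-Nv_i),\qquad h_i'=\min\{h_i,\,ND-1\}\quad(1\leq i\leq d).$$
Their affine pieces have integer coefficients, and the cells of $N\Sigma$ are integral polytopes.
The roofs $h_i$ and $h_i'$ differ only on
$$R_i=Nv_i+\{x\in T_i:\gamma_i(x)\leq1\},$$
whose size does not depend on $N$.
For large $N$, the sets $R_i$ are disjoint, and each lies inside the region where $N\Sigma$ coincides with the translated subdivision of $T_i$.
Thus $R_i$ cuts a unimodular simplex off each maximal cell at $Nv_i$, and meets no other maximal cell.
After these cuts, we have a subdivision of $N\cQ$ into integral polytopes on which all our roofs are affine. This proves (a).

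Put $a'=aN^d$. If $w\in\cD_{a'}$, then $w(t/N)\in\cD_a$. So (b) follows from Lemma \ref{lem-cone} and \eqref{eq-scale}.

By (a), all the polynomials lie in $\Lambda_d$. Moreover,
$$w_{h_i}(t)-w_{h_i'}(t)=\sum_{x\in T_i\cap\Z^n}(t-\gamma_i(x))_+.$$
By \eqref{eq-series}, the generating function of this difference over $t\geq0$ is
$$\frac z{(1-z)^2}\sum_{x\in T_i\cap\Z^n}z^{\gamma_i(x)}=\frac{z\,(1+z+z^2)^j(1+z)^{m-2j}}{(1-z)^{d+1}},$$
where $m=n$ for type I and $m=n-1$ for type II.
The elements of $\Lambda_d$ are exactly the polynomials with generating function $zh(z)/(1-z)^{d+1}$, where $h\in\Z[z]$ and $\deg h\leq n$.
Hence (c) follows from Lemma \ref{lem-span}.
\end{proof}

\subsection{Proof of the second main result}

\begin{proof}[Proof of Theorem \ref{thm-cone}]
(i) Let $f=i(\cP,t)$. By \eqref{eq-hstar}, $f$ is a nonnegative combination of $d+1$ fixed polynomials, with total weight $d!\,c_d(f)$.
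So $|c_k(f)|=O(c_d(f))$ for all $k\geq 0$, where the implied constants in this proof depend only on $d$.

By reciprocity, the number of integer points on the boundary of $t\cP$ is
$$f(t)-(-1)^df(-t)=2\bigl(c_{d-1}(f)t^{d-1}+c_{d-3}(f)t^{d-3}+\cdots\bigr).$$
Applying \eqref{eq-hstar} to each facet shows that this number is at most $2(d-1)!\,c_{d-1}(f)\binom{t+d-1}{d-1}$.
Interpolation at $t=1,\ldots,d$ gives $|c_k(f)|=O(c_{d-1}(f))$ for all $k\equiv d-1\pmod2$.
Since also $c_{d-1}(f)\geq1/(d-1)!$, part (i) follows.

(ii) Let $w_1,\ldots,w_e$ be the polynomials of the roofs in Proposition \ref{prop-lattice}.
We use the standard argument that a finitely generated semigroup contains a translate of its saturation; see, for instance, \cite{Khovanskii}.
The set
$$\Pi=\Lambda_d\cap\Bigl\{\sum_i\xi_iw_i:0\leq\xi_i<1\Bigr\}$$
is finite. By (c), there is a positive integer $b$ such that each element of $\Pi$ is an integer combination of the $w_i$ with all coefficients greater than $-b$.
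By (b), each $w\in\cD_{a'}\cap\Lambda_d$ is the sum of an element of $\Pi$ and a nonnegative integer combination of the $w_i$.
Hence $w+b\sum_iw_i$ is a combination of the $w_i$ with positive integer coefficients.
By (a), it is the polynomial of a nonzero integral roof $g$ on $N\cQ$. Equation \eqref{eq-roof} now gives
$$i(\cP(g),t)=f_0(t)+w(t),\qquad\text{where}\quad f_0=i(N\cQ,t)+b\sum_iw_i\in\cI_d.$$

It remains to choose $C_d$ so that $\rho(f)\geq C_d$ implies $f-f_0\in\cD_{a'}$.
Let $\kappa=\sum_k|c_k(f_0)|$, and take any $C_d>\varepsilon_d$ with $C_d\geq\kappa+a'(1+\kappa)$.
Let $u\geq1$ be either denominator in the definition of $\rho(f)$.
In the corresponding inequality of $\cD_{a'}$ for $f-f_0$, the left-hand side is at least $C_du-\kappa\geq(C_d-\kappa)u$.
The right-hand side is at most $a'(u+\kappa)\leq a'(1+\kappa)u$.
So both inequalities hold, and $f$ is an Ehrhart polynomial.
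\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-count}]
For fixed $f$, large $B$, and $A\geq2C_dB$, the polynomial $f+At^d+Bt^{d-1}\in\cI_d$ satisfies $\rho\geq C_d$. This gives (i).

For (ii), Equation \eqref{eq-hstar} gives the upper bound $V^d$.
For the lower bound, fix a small $\delta>0$ and consider the polynomials $1+c_1t+\cdots+c_dt^d\in\Z[t]$ with
$$|c_k|\leq\delta^2V\quad(1\leq k\leq d-2),\qquad\delta V\leq c_{d-1}\leq2\delta V,\qquad\frac V{2\,d!}\leq c_d\leq\frac V{d!}.$$
For large $V$, they all satisfy $\rho\geq C_d$, and their number is at least a positive constant times $V^d$.
\end{proof}

\section{Concluding Remarks}\label{sec-remarks}

The proof of Theorem \ref{thm-smooth} is constructive. Given the desired middle coefficients in dimension $d$, one proceeds as follows.
\begin{enumerate}
\item Recursively build a smooth polytope $\cQ$ of dimension $d-1$ with many vertices, whose coefficients satisfy \eqref{eq-base} and a congruence.
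\item Form the prism $N\cQ\times[0,M]$, where $N$ is large and $M$ is proportional to $N^2$.
\item Solve one linear system and round its solution, as in Lemma \ref{lem-moments}.
\item Chisel along the vertical edges at the resulting distances.
\end{enumerate}
These polytopes have very many facets, whereas the products used in \cite{LTX2} have few.
It would be interesting to know how many facets are needed to realize all admissible middle coefficients, and in particular whether simplices suffice.

The polytopes in Theorem \ref{thm-cone} are not claimed to be smooth, and we have not estimated $C_d$.
The polynomials with $\varepsilon_d\leq\rho(f)<C_d$ remain unclassified.
A natural next step is to determine the closed convex cone generated by all Ehrhart polynomials in a given dimension.

\end{document}
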